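\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\OO{{\mathcal O}}
\newcommand\LL{{\mathcal L}}
\newcommand\FF{{\mathcal F}}
\newcommand\GG{{\mathcal G}}
\newcommand\HH{{\mathcal H}}
\newcommand\PP{{\mathcal P}}
\newcommand\pic{\operatorname{Pic}}
\newcommand\prym{\operatorname{Prym}}
\newcommand\nm{\operatorname{Nm}}
\newcommand\dv{\operatorname{div}}
\newcommand\adj{\operatorname{adj}}
\newcommand\w{\widehat}
\newcommand\wt{\widetilde}

\begin{document}

\title[Prym varieties of cyclic coverings]{Prym varieties of cyclic coverings\\ and a cubic equation for theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

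\begin{abstract}
We characterize the Prym varieties of cyclic coverings of any odd degree, ramified or not, by a cubic equation for their theta functions. Among polarized abelian varieties with an automorphism of the appropriate type, those carrying a non-degenerate solution are exactly the Prym varieties of smooth coverings and of their irreducible nodal degenerations. The proof rests on a result valid for every polarization: non-degenerate abelian solutions of the discrete Bethe equations come from sheaves on an algebraic curve. For such solutions this proves a conjecture of Krichever and Shiota.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a finite criterion for a polarized abelian variety to be the Prym variety of a cyclic covering of odd degree. Its starting point is the work of G\'omez Gonz\'alez, Mu\~noz Porras and Plaza Mart\'{\i}n \cite{GMP}. Following Li and Mulase \cite{LM}, they recognized the Prym data of an automorphism of prime order inside the Sato Grassmannian by the finite dimension of an orbit, with a Schottky-type theorem as their eventual goal. With Recillas and Rodr\'{\i}guez they later found an infinite hierarchy of equations for Jacobians of curves with automorphisms, and proposed to show that its first equations suffice \cite{GMPRR}.

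Finite criteria are known for Jacobians \cite{Sh,K2}, for Jacobians of curves with a ramified involution \cite{K3}, and for the principally polarized Prym varieties of double coverings \cite{K1,GK}. In higher degree the polarization of the Prym variety is in general not principal. The fibres of the cyclic Prym map have been studied in \cite{Fa,LO,BS}, but we know of no earlier finite criterion for its image.

Let $N\geq3$ be odd, and let $\sigma$ be an automorphism of order $N$ of a polarized abelian variety $(P,L)$ of dimension at least $2$. Assume that $\sigma$ has finitely many fixed points and acts trivially on the kernel of the polarization, as happens for a Prym variety. Consider the equation
\begin{multline}\label{eq:cubic}
\theta_{k+1}(z+u)\,\theta_{k+1}(z+v)\,\theta_{k-2}(z+w)\\
+c_k\,\theta_{k-1}(z-u)\,\theta_{k-1}(z-v)\,\theta_{k+2}(z-w)\equiv0 \pmod{\theta_k(z)}.
\end{multline}
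The unknowns are theta functions $\theta_k$ of $L$ and non-zero constants $c_k$, indexed by $k\in\Z/N$, and vectors with $u+v+w=0$. A solution is \emph{non-degenerate} if $u$ generates a dense subgroup of $P$, no non-zero translation preserves all the divisors $\dv\theta_k$, and each $\theta_k$ is prime to the two terms of its equation.

Our main result (Theorem~\ref{thm:main}) is that \emph{$(P,L,\sigma)$ is the Prym variety of a cyclic covering, smooth or irreducible and admissible, if and only if \eqref{eq:cubic} has a non-degenerate solution}. If the covering has a smooth point of total ramification, one theta function is enough.

For a single Riemann theta function, \eqref{eq:cubic} is the equation from which Krichever deduced the discrete case of Welters' trisecant conjecture \cite{K2}. For other polarizations, Krichever and Shiota \cite{KS} conjectured that the abelian solutions of the discrete Hirota equation are algebro-geometric of rank one. They proved this for irreducible divisors and a dense translation, provided that the solution is periodic in the discrete time with a large prime period. Theorem~\ref{thm:KS} keeps the density assumption and requires neighbouring divisors to have no common component. It needs no irreducibility and no hypothesis on the dependence on time.

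We do not use formal wave functions or commuting operators. In~\S2 we construct, from the divisors alone, sheaves which replace the points of the Grassmannian. In~\S3 we show that their Fourier--Mukai transforms are supported on a curve. In~\S4 we recover the covering from this curve and determine its singularities.

Some of the ingredients have appeared elsewhere. The description of a linear system by weights on the faces of a graph comes from dimer theory \cite{GoK}. The Fourier--Mukai transform was applied to Baker--Akhiezer modules in \cite{Na}, and to difference modules on elliptic curves in \cite{BN}. The device of extending an automorphism to the Jacobian and applying Torelli's theorem is used in \cite{We,LO}.

All varieties are defined over $\C$. Numerical equivalence of divisors is written $\equiv$, and $t_x$ is the translation by $x$. A point of an abelian variety is called \emph{dense} if it generates a Zariski dense subgroup. Its non-zero multiples are then dense as well.

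\section{Hexagonal arrays of divisors}

Let $A$ be an abelian variety of positive dimension, $K$ its function field and $L$ an ample line bundle on $A$. We order $\Z^3$ coordinatewise, denote its standard basis by $e_1,e_2,e_3$, and put $|l|=l_1+l_2+l_3$. The lattice $\Lambda=\{n\in\Z^3 : |n|=0\}$ is generated by
$$r_1=e_2-e_3,\qquad r_2=e_3-e_1,\qquad r_3=e_1-e_2 .$$

\begin{defn}\label{def:array}
A hexagonal array on $(A,L)$ is a family $(D_n)_{n\in\Lambda}$ of effective divisors $D_n\equiv L$ such that, for every $n$:
\begin{enumerate}
\item[(a)] $D_n$ has no common component with any of the six divisors $D_{n\pm r_i}$;
\item[(b)] there exists $y_n\in K^*$ with divisor $\sum_i(D_{n-r_i}-D_{n+r_i})$ such that $1+y_n$ vanishes along each component of $D_n$ to an order at least equal to its multiplicity in $D_n$.
\end{enumerate}
A period of the array is a pair $(\mu,x)\in\Lambda\times A$ such that $D_{n+\mu}=t_x^*D_n$ for all $n$.
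\end{defn}

The divisors need not be reduced or irreducible. The function $y_n$ is unique, since its divisor and its value along a component of $D_n$ are prescribed.

\begin{rem}
The model is a curve $Y$ with three general points $p_i$ and a line bundle $F$ with $\chi(F)=0$. Here $D_n$ is the set of $z\in JY$ for which $F(\sum n_ip_i)\otimes z$ has a section. The spaces $H^0(F(\sum l_ip_i)\otimes z)$ exhaust the point of the Sato Grassmannian attached to $F\otimes z$. The sheaves $E(l)$ defined below play the role of these spaces.
\end{rem}

\subsection{The sheaves attached to an array}\hfill

Consider the graph whose vertices are the $m\in\Z^3$ with $|m|=1$ and the $b\in\Z^3$ with $|b|=2$, each $b$ being joined to the three vertices $b-e_i$. The letters $m$ and $b$ will keep this meaning. The graph tiles the plane by hexagons, one for each $n\in\Lambda$, with consecutive vertices
$$n+e_1,\ \ n+e_1+e_2,\ \ n+e_2,\ \ n+e_2+e_3,\ \ n+e_3,\ \ n+e_3+e_1 .$$

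\begin{lem}\label{lem:system}
There exist line bundles $\LL_m$, $\LL_b$ and morphisms $a_{b,i}\colon\LL_b\to\LL_{b-e_i}$ with the following properties.
\begin{enumerate}
\item The divisor of $a_{b,i}$ is $D_{b-e_{i'}-e_{i''}}$, where $\{i,i',i''\}=\{1,2,3\}$.
\item Going round the hexagon of $n$ in the above order, and inverting the morphisms traversed backwards, one obtains multiplication by $y_n$.
\end{enumerate}
These data are unique up to isomorphism and up to tensoring all the bundles by one line bundle.
\end{lem}

\begin{proof}
The cellular cohomology of the plane vanishes in positive degrees, for any coefficients. We can therefore attach to the edges $e$ functions $f_e\in K^*$ whose alternating product round each hexagon is $y_n$.

Let $D_e$ be the divisor prescribed in (1). The alternating sum of the $D_e$ round the hexagon of $n$ is $\dv y_n$, so the cochain $D_e-\dv f_e$ is closed. Its value on the edge from $b$ to $m$ can thus be written $\Delta_m-\Delta_b$. Take the bundles $\OO(\Delta_m)$, $\OO(\Delta_b)$ and multiplication by $f_e$.

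Given a second solution, the quotients $a'_{b,i}/a_{b,i}$ identify the bundles $\LL'\otimes\LL^{-1}$ at the two ends of each edge. These identifications have trivial monodromy round each hexagon, which proves uniqueness.
\end{proof}

All the $\LL_m$ are numerically equivalent, and we normalize them by $\LL_m\equiv L^{-1}$. Let $M$ be the $K$-vector space generated by the generic fibres of the $\LL_m$, subject to the relations
\begin{equation}\label{eq:relation}
a_{b,1}(s)+a_{b,2}(s)+a_{b,3}(s)=0\qquad (s\in\LL_b).
\end{equation}

Fix $i$. The vertices with $m_i=\nu$ form a \emph{row}. Let $M_{i,\nu}$ be the span of the rows $m_i\leq\nu$. Relation~\eqref{eq:relation} expresses the generator at $b-e_i$ in terms of two consecutive generators of the next higher row. Hence the row $m_i=\nu$ spans $M_{i,\nu}$. It is even a basis, because a linear form given arbitrarily on this row extends to $M$: downwards by the relations, and upwards by solving recurrences of order one.

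The same relations show that $M_{i,\nu}/M_{i,\nu-1}$ has dimension one, and that all the sheaves $\LL_m(D_{m-e_i})$ with $m_i=\nu$ have the same image $Q_{i,\nu}$ in it. Thus
\begin{equation}\label{eq:Q}
Q_{i,m_i}\simeq\LL_m(D_{m-e_i})\in\pic^0(A).
\end{equation}

For $|l|\geq1$, the vertices $m\leq l$ form a triangle. Its \emph{$i$-th side} consists of the $|l|$ vertices with $m_i=l_i$. Let $E(l)\subset M$ be the reflexive hull of the $\OO_A$-module generated by the $\LL_m$ with $m\leq l$. The relations with $b\leq l$ show that each side is a basis of its generic fibre. So $E(l)$ has rank $|l|$, and it is the double dual of the cokernel of
\begin{equation}\label{eq:presentation}
\bigoplus_{b\leq l}\LL_b\longrightarrow\bigoplus_{m\leq l}\LL_m .
\end{equation}
We have $E(m)=\LL_m$, and $E(l)\subset E(l')$ for $l\leq l'$.

\begin{prop}\label{prop:quotient}
For $|l|\geq2$, the projection to $M_{i,l_i}/M_{i,l_i-1}$ induces an exact sequence
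$$0\to E(l-e_i)\to E(l)\to I_{Z_i(l)}\otimes Q_{i,l_i}\to0,$$
where $Z_i(l)\subset A$ is a subscheme of codimension at least $2$.
\end{prop}

\begin{proof}
We may take $i=1$. The projection maps $E(l)$ into $Q_{1,l_1}$, and its kernel is a reflexive sheaf containing $E(l-e_1)$. It is therefore enough to work over the local ring $R$ of a point of codimension one.

Choose a generator $\psi_m$ of each $\LL_m$. Call a vertex $m$ of the first side \emph{good} if $D_{m-e_1}$ does not pass through the point. Then $\psi_m$ projects to a generator of $Q_{1,l_1}$. By (a), at least one of any two consecutive vertices is good. It suffices to prove that $E(l)/E(l-e_1)$ is generated by $\psi_m$ for a good $m$.

Let $R_m$ be the submodule of this quotient generated by $\psi_m$. Suppose that $m$ and $m'$ are consecutive on the side and that $m$ is good. In the relation which joins them, the coefficient of $\psi_{m'}$ is a unit. Hence $R_{m'}\subset R_m$.

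It remains to show that $R_{m+r_1}=R_{m-r_1}$ when $m$ is not good and both neighbours $m\pm r_1$ lie on the side. Put $n=m-e_1$, and let $\tau\in R$ be an equation of $D_n$. Write $\varphi_i$ for the generator at $n+e_i$, and $\eta_i$ for the generator at $n+e_{i'}+e_{i''}-e_i$. By (a), the equations of the $D_{n\pm r_i}$ are units. After rescaling the generators by units, the relations at the three vertices $b$ of the hexagon of $n$ read
$$\varphi_1+\varphi_2+\tau\eta_3=0,\qquad \varphi_2+\varphi_3+\tau\eta_1=0,\qquad \varphi_3+y_n\varphi_1+\tau\eta_2=0 .$$
Their alternating sum is $(1+y_n)\varphi_1+\tau(\eta_3-\eta_1+\eta_2)=0$. By (b) we have $1+y_n=c\tau$ with $c\in R$, and so
$$\eta_2+\eta_3=\eta_1-c\varphi_1 .$$
Now $\eta_1\in E(l-e_1)$. The elements $\eta_3,\varphi_1,\eta_2$ are the generators at $m+r_1$, $m$, $m-r_1$, and $R_m\subset R_{m+r_1}\cap R_{m-r_1}$. Hence $R_{m+r_1}=R_{m-r_1}$. All good vertices therefore generate the same submodule, and it contains the other $R_m$.
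\end{proof}

We record two consequences of the construction:
\begin{gather}
Z_i(l)\subset D_{m-e_i}\quad\text{for every $m$ on the $i$-th side},\label{eq:Z1}\\
Z_i(l')\subset Z_i(l)\quad\text{if } l\leq l'\text{ and } l_i=l'_i .\label{eq:Z2}
\end{gather}
The proposition also gives $c_1(E(l))\equiv-L$. Since $E(l)$ has a filtration whose quotients are subsheaves of line bundles of degree $\leq 0$, none of its subsheaves has positive degree with respect to $L$.

\subsection{Periodic arrays}\hfill

Let $(\mu,x)$ be a period. Then $t_x^*y_n=y_{n+\mu}$. By the uniqueness in Lemma~\ref{lem:system}, there are a line bundle $\beta$ and isomorphisms
\begin{equation}\label{eq:period}
t_x^*E(l)\simeq E(l+\mu)\otimes\beta
\end{equation}
compatible with the inclusions. They give $t_x^{-1}Z_i(l)=Z_i(l+\mu)$. Since elements of $\pic^0(A)$ are translation invariant, they also give $Q_{i,\nu}\simeq Q_{i,\nu+\mu_i}\otimes\beta$. In particular, $\beta$ is trivial if some $\mu_i$ is zero, or if $Q_{1,\nu}$ does not depend on $\nu$.

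\begin{prop}\label{prop:empty}
Assume that the array has a period $(dr_1,u)$, with $d\geq1$ and $u$ dense. Then there exists $s_0$ such that $Z_i(l)=\emptyset$ for all $i$ and all $l$ with $|l|\geq s_0$.
\end{prop}

\begin{proof}
The effective divisors $D\equiv L$ are parametrized by a projective variety. The closed sets
$$\{(D,z) : z,\ z+u,\ \dots,\ z+cu\in D\}$$
decrease with $c$ and have empty intersection, since $u$ is dense. So one of them is empty. By~\eqref{eq:Z1}, there is $s_1\geq2$ such that $Z_1(l)=\emptyset$ whenever $|l|\geq s_1$.

For $|l|=s_1$, the map~\eqref{eq:presentation} involves a fixed number of line bundles in fixed numerical classes. Kernels and cokernels of maps between members of bounded families form bounded families \cite[\S1]{Gr}, and hence so do duals. Thus the sheaves $E(l)$ with $|l|=s_1$ have a finite number $h$ of Hilbert polynomials.

Both $E(l)$ and $E(l+r_3)$ contain $E(l-e_2)$, with quotients $I_{Z_2(l)}\otimes Q_{2,l_2}$ and $Q_{1,l_1+1}$. The Hilbert polynomial of $E(l+r_3)$ therefore exceeds that of $E(l)$ by the Hilbert polynomial of $Z_2(l)$. Consequently, on each line $l+\Z r_3$ with $|l|=s_1$, fewer than $h$ points have $Z_2\neq\emptyset$.

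Now let $|l|=s_1+s$ with $s\geq hd$. For $0\leq a<h$ put
$$l^a=l-ad\,e_1-(s-ad)\,e_3 .$$
The $h$ points $l^a+ad\,r_1=l^0-ad\,r_3$ lie on one such line, so $Z_2$ is empty at one of them. By periodicity $Z_2(l^a)=\emptyset$ for that $a$, and~\eqref{eq:Z2} gives $Z_2(l)=\emptyset$. The argument for $Z_3$ is symmetric.
\end{proof}

\section{The spectral curve of a periodic array}

\subsection{The Fourier--Mukai transform}\hfill

Let $\PP$ be the Poincar\'e bundle on $A\times\w A$, and let $\PP_z$ be its restriction to $\{z\}\times\w A$. By Mukai's theorem \cite{Mu}, the functor
$$\Phi(\FF)=R\mathrm{pr}_{A*}(\PP\otimes\mathrm{pr}_{\w A}^*\FF)$$
is an equivalence $D^b(\w A)\to D^b(A)$. It sends the skyscraper sheaf at $\alpha\in\w A$ to the line bundle $\alpha$, and $t_x^*\Phi(\FF)\simeq\Phi(\FF\otimes\PP_x)$.

Let $\FF$ be a sheaf of dimension one on $\w A$, with associated cycle $\sum\rho_aC_a$. Let $Y_a$ be the normalization of $C_a$, let $\Theta_a$ be the theta divisor of $JY_a$, and define $j_a\colon A\to JY_a$ by $z\mapsto\PP_z|_{Y_a}$. The homomorphism $j_a$ is dual to $JY_a\to\w A$, so it is non-zero. The complex $\Phi(\FF)$ has rank $\chi(\FF)$, and
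\begin{equation}\label{eq:c1}
-c_1(\Phi(\FF))\equiv\sum\rho_a\,j_a^*\Theta_a .
\end{equation}
Indeed, both sides are additive in $\FF$ and vanish on skyscrapers, and for $\OO_{Y_a}$ the formula is the usual one for the determinant of cohomology on a Jacobian.

If $\FF\otimes\PP_z$ has no cohomology for general $z$, then $\Phi(\FF)$ is represented by an injective map of vector bundles of equal rank. The divisor of its determinant is the \emph{theta divisor} of $\FF$.

\begin{lem}\label{lem:dense}
Let $u\in A$ be dense, and let $f\colon Y\to\w A$ be a non-constant map from a smooth complete curve. If the support of a coherent sheaf $\HH$ contains $f(Y)$, then $f^*(\HH\otimes\PP_u)\not\simeq f^*\HH$.
\end{lem}

\begin{proof}
Otherwise, divide by the torsion and take determinants. The homomorphism $A\to JY$, $z\mapsto f^*\PP_z$, then kills a non-zero multiple of $u$. Hence it is zero, and $f$ is constant.
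\end{proof}

\begin{thm}\label{thm:curve}
Let $(D_n)$ be a hexagonal array with a period $(dr_1,u)$, where $d\geq 1$ and $u$ is dense. For $|l|$ large, $E(l)=\Phi(\FF(l))$ for a sheaf $\FF(l)$ of dimension one on $\w A$ with $\chi(\FF(l))=|l|$. Moreover:
\begin{enumerate}
\item $E(l-e_i)\subset E(l)$ is the transform of an inclusion $\FF(l-e_i)\subset\FF(l)$, whose quotient has length one and is supported at $Q_{i,l_i}$;
\item $L\equiv\sum\rho_a\,j_a^*\Theta_a$, where $\sum\rho_aC_a$ is the cycle of $\FF(l)$;
\item each $D_n$ is the theta divisor of a subsheaf $\FF_n$ of some $\FF(l)$;
\item if $Q_{2,\nu}\not\simeq Q_{3,\nu'}$ for all $\nu,\nu'$, then $\FF(l)$ is pure, that is, it has no non-zero subsheaf of finite length.
\end{enumerate}
\end{thm}

\begin{proof}
Define $\FF(l)=\Phi^{-1}(E(l))$ in $D^b(\w A)$. By Proposition~\ref{prop:empty}, the cone of $\FF(l-e_i)\to\FF(l)$ is a skyscraper for $|l|\geq s_0$. So $\FF(l)$ and $\FF(l+dr_1)$ are isomorphic outside a finite set, since both are isomorphic there to $\FF(l+de_2)$. On the other hand, \eqref{eq:period} gives
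$$\FF(l+dr_1)\simeq\FF(l)\otimes\PP_u .$$
Each cohomology sheaf $\HH^q$ of $\FF(l)$ therefore satisfies $\HH^q\otimes\PP_u\simeq\HH^q$ outside a finite set. A projective variety of dimension at least $2$ contains complete curves avoiding any finite set. By Lemma~\ref{lem:dense}, every $\HH^q$ has dimension at most one.

It follows that $R^a\Phi(\HH^q)=0$ for $a>1$. The spectral sequence of $\Phi$ reduces to exact sequences
$$0\to R^1\Phi(\HH^{q-1})\to H^q(E(l))\to R^0\Phi(\HH^q)\to0,$$
where $H^q(E(l))$ is the $q$-th cohomology sheaf of $E(l)$ regarded as a complex. Thus $\HH^q=0$ for $q\neq0,-1$. Also $R^0\Phi(\HH^{-1})=0$ and $R^1\Phi(\HH^{-1})\subset E(l)$.

If $\HH^{-1}$ had dimension one, this subsheaf of $E(l)$ would have positive degree by~\eqref{eq:c1}, which is impossible. So $\HH^{-1}$ has finite length, and it vanishes because $R^0\Phi(\HH^{-1})=0$. Hence $\FF(l)$ is a sheaf. It has dimension one because $c_1(E(l))\not\equiv0$. Statements (1) and (2) follow. Since $R^1\Phi(\FF(l))=0$, the sheaf $E(l)$ is locally free.

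For (3), take $s$ large and consider the sum of the inclusions
\begin{equation}\label{eq:delta}
\delta\colon\FF(n+se_2)\oplus\FF(n+se_3)\longrightarrow\FF(n+se_2+se_3).
\end{equation}
The determinant of $\Phi(\delta)$ is that of
$$E(n+se_2)\longrightarrow E(n+se_2+se_3)/E(n+se_3).$$
Filter both sides by the coefficient of $e_2$. By Proposition~\ref{prop:quotient}, the maps between successive quotients are isomorphisms in codimension one, except for the first. The first is $\LL_{n+e_2}\to Q_{2,n_2+1}$, which has divisor $D_n$. So $\det\Phi(\delta)$ has divisor $D_n$.

The cokernel $T$ of $\delta$ has finite length. The map from $E(n+se_2+se_3)$ to the vector bundle $\Phi(T)$ vanishes generically, hence vanishes. As $\Phi$ is an equivalence, $T=0$. We may therefore take $\FF_n=\ker\delta$.

For (4), a skyscraper in $\FF(l)$ gives a non-zero map $\alpha\to E(l)$ with $\alpha\in\pic^0(A)$. Filter $E(l)$ by the subsheaves $E(l-ae_2)$. The last term is numerically $L^{-1}$ and receives no map from $\alpha$. So $\alpha$ maps non-trivially to some $Q_{2,\nu}$, and is isomorphic to it. In the same way $\alpha$ is isomorphic to some $Q_{3,\nu'}$, contrary to the hypothesis.
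\end{proof}

\subsection{Abelian solutions of the discrete Bethe equations}\hfill

Let $\tau_\nu$, $\nu\in\Z$, be non-zero theta functions on the universal covering of $A$, whose factors of automorphy differ from those of $L$ by constants. The discrete Bethe equations are
\begin{multline}\label{eq:bethe}
\tau_\nu(z+u)\,\tau_{\nu-1}(z-u)\,\tau_{\nu+1}(z)\\
+c_\nu\,\tau_\nu(z-u)\,\tau_{\nu+1}(z+u)\,\tau_{\nu-1}(z)\equiv0\pmod{\tau_\nu(z)},
\end{multline}
with $c_\nu\in\C^*$. For $c_\nu=1$, they result from eliminating the wave function from the linear problem of the discrete Hirota equation; see \cite{K2,KS}, and \cite{KWZ} for the case $\dim A=1$.

\begin{thm}\label{thm:KS}
Assume that \eqref{eq:bethe} holds for all $\nu$, that $u$ is dense in $A$, and that $\tau_\nu$ is prime to both terms of its equation. Then there exist:
\begin{enumerate}
\item an integral complete curve $C$ with two smooth points $p_2,p_3$;
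\item a homomorphism $j\colon A\to\pic^0(C)$ with finite kernel, such that $j(u)=\OO(p_2-p_3)$;
\item torsion-free sheaves of rank one $\cdots\subset\GG_\nu\subset\GG_{\nu+1}\subset\cdots$ on $C$, with $\chi(\GG_\nu)=\nu$,
\end{enumerate}
such that $\dv\tau_\nu$ is the determinantal divisor of the points $z\in A$ with
$$H^0\big(C,\GG_\nu(-\nu p_2)\otimes j(z)\big)\neq0 .$$
The map $j$ is injective if no non-zero translation preserves all the $\dv\tau_\nu$.
\end{thm}

\begin{proof}
The divisors $D_{ar_1+\nu r_3}=t_{au}^*\dv\tau_\nu$ form a hexagonal array with period $(r_1,u)$. By~\eqref{eq:period}, the bundles $Q_{2,\nu}$ and $Q_{3,\nu}$ do not depend on $\nu$. They are different by~\eqref{eq:Q}, since $t_u^*L\not\simeq L$. So the sheaves $\FF(l)$ are pure.

Fix $\nu$. The inclusions $\FF(l)\subset\FF(l+e_2)$ and the maps
$$\FF(l)\otimes\PP_u\simeq\FF(l+e_2-e_3)\subset\FF(l+e_2)$$
make $\bigoplus_{s\gg0}\FF(\nu e_1+se_2)$ a graded module over $\operatorname{Sym}(\OO\oplus\PP_u)$. It is finitely generated, because $\FF(l)=\FF(l-e_2)+\FF(l-e_3)$ for large $|l|$, by Proposition~\ref{prop:empty}. It therefore defines a coherent sheaf $\GG_\nu$ on the projective bundle $\pi\colon\mathbb P(\OO\oplus\PP_u)\to\w A$, with
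$$R\pi_*\GG_\nu(s)=\FF(\nu e_1+se_2)\qquad(s\gg0).$$

The two summands define disjoint sections $\Sigma_2,\Sigma_3$ of $\pi$, with $\OO(\Sigma_2)=\OO(1)$ and $\OO(\Sigma_2-\Sigma_3)=\pi^*\PP_u$. By Theorem~\ref{thm:curve}(1), the equation of each section acts injectively on $\GG_\nu$, with a cokernel of length one. The support of $\GG_\nu$ lies over a curve and meets $\Sigma_2$ in one point, so it has dimension one. The sheaf $\GG_\nu$ is pure because the $\FF(l)$ are pure.

Every component of the support meets $\Sigma_2$. Indeed, a component which missed $\Sigma_2$ would also miss the numerically equivalent divisor $\Sigma_3$. Then $\pi^*\PP_u$ would be trivial on it, so by Lemma~\ref{lem:dense} it would be a fibre of $\pi$. But a fibre meets both sections.

The cycle of $\GG_\nu$ has intersection number one with each section. It is thus a single reduced curve $C$, which meets $\Sigma_2$ and $\Sigma_3$ transversally at smooth points $p_2$ and $p_3$. So $\GG_\nu$ is a torsion-free sheaf of rank one on $C$, and $\chi(\GG_\nu)=\nu$. The inclusions in the direction $e_1$ give $\GG_\nu\subset\GG_{\nu+1}$. In particular $C$ does not depend on $\nu$. Put $j(z)=\pi^*\PP_z|_C$.

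Finally, let $n=\nu r_3$ and $\GG=\GG_\nu(-\nu p_2)$. The map~\eqref{eq:delta} is the direct image of
$$\GG(sp_2)\oplus\GG(sp_3)\to\GG(sp_2+sp_3),$$
whose kernel is $\GG$. Hence $\FF_n=\pi_*\GG$, and $\dv\tau_\nu=D_n$ is as stated. The kernel of $j$ preserves these ample divisors, which gives the assertions about it.
\end{proof}

\section{Prym varieties}

\subsection{Preliminaries}\hfill

From now on $N\geq3$ is an odd integer.

\begin{defn}
An admissible pair $(Y,\sigma)$ consists of an integral complete curve $Y$ with at most nodes and an automorphism $\sigma$ of order $N$. At each node, $\sigma$ is required to preserve both branches and to act on their tangent lines by inverse scalars.
\end{defn}

Let $\wt Y$ be the normalization of $Y$. The automorphism acts on line bundles by direct image, and it acts trivially on the torus $\ker(\pic^0(Y)\to J\wt Y)$. Hence
$$\prym(Y,\sigma):=(1-\sigma)\pic^0(Y)$$
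is an abelian variety, isogenous to $(1-\sigma)J\wt Y$. We polarize it by the pull-back of the theta divisor of $J\wt Y$.

For smooth $Y$ this is the usual Prym variety of $Y\to Y/\langle\sigma\rangle$. The nodal pairs are limits of smooth ones, of the kind introduced by Beauville \cite{Be} in degree two; see \cite{Fa,LO} for odd degrees.

Write $\varphi_L\colon P\to\w P$ for the isogeny of a polarized abelian variety $(P,L)$, and $K(L)$ for its kernel.

\begin{defn}
A triple $(P,L,\sigma)$ is of Prym type if $\dim P\geq2$ and $\sigma$ is an automorphism of order $N$ of the polarized abelian variety $(P,L)$ such that $1-\sigma$ is an isogeny and $\sigma$ is the identity on $K(L)$.
\end{defn}

The Prym varieties of dimension at least $2$ are of this type. For smooth $Y$, the group $K(L)$ is the intersection of $P$ with the image of the Jacobian of the quotient curve \cite[Ch.~12]{BL}, and the conditions persist in the limit.

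\begin{defn}\label{def:solution}
Let $D_k\equiv L$, $k\in\Z/N$, be effective divisors on $P$, linearly equivalent to one another. Let $u,v,w\in P$ satisfy $u+v+w=0$. Put
$$D_k^{\pm}=t_{\pm u}^*D_{k\pm1}+t_{\pm v}^*D_{k\pm1}+t_{\pm w}^*D_{k\mp2}.$$
These data are a non-degenerate solution if:
\begin{enumerate}
\item[(i)] $u$ is dense;
\item[(ii)] no non-zero translation preserves all the $D_k$;
\item[(iii)] $D_k$ has no common component with $D_k^+$ or $D_k^-$, and
$$D_k\cap D_k^+=D_k\cap D_k^-$$
as schemes, for every $k$.
\end{enumerate}
\end{defn}

By the theorem of the square, $D_k^+$ and $D_k^-$ are linearly equivalent. If $\dim P\geq2$, then $H^1(P,\OO(-D_k))=0$, so $H^0(D_k,\OO)=\C$. The equality in (iii) then says that the sections defining $D_k^+$ and $D_k^-$ are proportional on $D_k$. This is equation~\eqref{eq:cubic} for $D_k=\dv\theta_k$.

\subsection{The equation satisfied by a Prym variety}\hfill

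The next lemma is a classical consequence of Fay's identity \cite{Fay}. We give a proof that covers nodal curves.

\begin{lem}\label{lem:fay}
Let $p_1,p_2,p_3$ be distinct smooth points of an integral complete curve. Let $F$ be a family of line bundles with $\chi=0$ on it, over a local base. Let $\theta$ and $\theta_{ii'}$ be the determinants of complexes computing the cohomology of $F$ and of $F(p_i-p_{i'})$. Then
$$(\theta,\ \theta_{12}\theta_{23}\theta_{31})=(\theta,\ \theta_{21}\theta_{32}\theta_{13}).$$
\end{lem}

\begin{proof}
Choose an effective divisor $Z$ of large degree, supported on smooth points other than the $p_i$. The cohomology of $F$ is computed by the square matrix $S$ of the map $H^0(F(Z))\to F(Z)|_Z$. That of $F(p_i-p_{i'})$ is computed by
$$H^0(F(Z+p_i))\to F(Z)|_Z\oplus F|_{p_{i'}}.$$
The matrix of this map is $S$ bordered by a column $c_i$ depending only on $i$, a row $\rho_{i'}$ depending only on $i'$, and a corner entry. Hence
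$$\theta_{ii'}\equiv-\rho_{i'}\adj(S)\,c_i\pmod{\det S}.$$
The $2\times2$ minors of $\adj(S)$ are multiples of $\det S$. The same is then true of the $2\times 2$ minors of the matrix $(\rho_{i'}\adj(S)c_i)_{i,i'}$. So the two products are congruent modulo $\theta$.
\end{proof}

\begin{prop}\label{prop:direct}
Let $(Y,\sigma)$ be admissible, and assume that $P=\prym(Y,\sigma)$ has dimension at least $2$. Then $P$ carries a non-degenerate solution with $v=\sigma u$. If $\sigma$ fixes a smooth point of $Y$, the divisors $D_k$ can be taken equal.
\end{prop}

\begin{proof}
Let $J=\pic^0(Y)$, let $B$ be the identity component of the subgroup fixed by $\sigma$, and put $\nm=\sum\sigma^k$. Then $J=P+B$ and $\ker\nm=P+B[N]$. The smooth locus of $Y$ is connected. So for smooth points $y$ we can write
$$y-\sigma y=u(y)+\varepsilon,$$
where $u$ is a morphism to $P$ and $\varepsilon\in B[N]$ is constant. If there is a smooth fixed point, we take $\varepsilon=0$. The differences $u(y)-u(y')=(1-\sigma)(y-y')$ generate $P$.

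Let $g$ be the arithmetic genus of $Y$. A non-trivial $\eta\in J$ has $h^1(\eta)=g-1$, and adding a general point lowers a positive $h^1$ by one. So $\xi\otimes\eta$ has no cohomology for $\xi=\OO(y_1+\dots+y_{g-1})$, provided that the $y_i$ are general. Choose $\xi$ so that this holds for all $\eta\in K(L)\setminus\{0\}$, and for one non-trivial $\eta$ in each coset $k\varepsilon+P$.

Let $D_k$ be the determinantal divisor of the $z\in P$ such that $\xi\otimes(z+k\varepsilon)$ has a section. Compare the determinants of cohomology on $Y$ and on $\wt Y$. They differ by the fibres at the nodes, which are algebraically trivial line bundles on $P$ independent of $k$. Thus $D_k\equiv L$. The $D_k$ are linearly equivalent to one another, because the images of $B$ and $P$ in $J\wt Y$ are orthogonal for the principal polarization. A translation preserving $D_0$ belongs to $K(L)$, and $D_0\cap K(L)=\{0\}$ by the choice of $\xi$. This proves (ii).

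Now take $y$ very general, and put $u=u(y)$, $v=\sigma u$, $w=-(1+\sigma)u$. The variety $P$ has only countably many proper closed subgroups, and none contains the image of the morphism $u$. So (i) holds.

The maps $1$, $\sigma$ and $1+\sigma$ are isogenies, since $N$ is odd. If $D_k$ shared a component with $D_k^\pm$ for infinitely many $y$, some component of one of the divisors would be invariant under the image of all the differences $u(y)-u(y')$ by one of these isogenies. It would then be invariant under $P$, which is absurd.

Finally, the points $p_2=y$, $p_3=\sigma y$, $p_1=\sigma^2y$ satisfy
$$p_2-p_3=u+\varepsilon,\qquad p_3-p_1=v+\varepsilon,\qquad p_1-p_2=w-2\varepsilon .$$
The equality in (iii) is therefore Lemma~\ref{lem:fay}, applied to $F=\xi\otimes(z+k\varepsilon)$.
\end{proof}

\subsection{Characterization of Prym varieties}\hfill

Let $(P,L,\sigma)$ be of Prym type, and fix a non-degenerate solution on $(P,L)$. Define homomorphisms $x\colon\Lambda\to P$ and $\kappa\colon\Lambda\to\Z/N$ by sending $r_1,r_2,r_3$ to $u,v,w$ and to $1,1,-2$, respectively. By (iii), the divisors
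$$D_n=t_{x(n)}^*D_{\kappa(n)}\qquad(n\in\Lambda)$$
form a hexagonal array. For each $\mu\in\ker\kappa$, the pair $(\mu,x(\mu))$ is a period. In particular $(Nr_1,Nu)$ is a period, so Theorem~\ref{thm:curve} applies.

The $D_k$ are linearly equivalent, so~\eqref{eq:Q} gives
$$Q_{i,m_i}\otimes Q_{i',m_{i'}}^{-1}\simeq\varphi_L(x(e_{i'}-e_i)).$$
Hence $Q_{i,\nu}$ does not depend on $\nu$, and $Q_{2,\nu}\not\simeq Q_{3,\nu}$. The sheaves $\FF(l)$ are therefore pure. By~\eqref{eq:period},
\begin{equation}\label{eq:periodF}
\FF(l)\otimes\PP_{x(\mu)}\simeq\FF(l+\mu)\qquad(\mu\in\ker\kappa),
\end{equation}
compatibly with the inclusions.

\begin{lem}\label{lem:integral}
The $\FF(l)$ are torsion-free sheaves of rank one on an integral curve $C\subset\w P$. The homomorphism $P\to\pic^0(C)$, $z\mapsto\PP_z|_C$, is injective. If $\wt Y$ is the normalization of $C$ and $j\colon P\to J\wt Y$ is the induced map, then $L\equiv j^*\Theta$.
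\end{lem}

\begin{proof}
In this proof all indices $l$ have $|l|$ large. Let $C'$ be a component of the support of $\FF(l)$, and let $\FF(l)_{C'}$ be the largest subsheaf supported on $C'$. Put
$$\chi'(l)=\chi(\FF(l)_{C'}),\qquad \delta(l)=\chi'(l)-\chi'(l-e_1)\in\{0,1\}.$$
By~\eqref{eq:periodF}, both functions are invariant under $\ker\kappa$. This group contains $N\Lambda$ and $r_1-r_2=(1,1,-2)$.

Suppose that $\delta$ vanishes identically. Then $\chi'(l+Ne_1)=\chi'(l)$. By invariance, $\chi'(l+Ne_2)=\chi'(l+Ne_3)=\chi'(l)$ as well. Hence
$$\FF(l+Ne_2)_{C'}=\FF(l)_{C'}=\FF(l+Ne_3)_{C'} .$$
The outer terms differ by tensoring with $\PP_{Nu}$, which contradicts Lemma~\ref{lem:dense}. So $\delta(l^0)=1$ for some $l^0$.

If $l\geq l^0$ and $l_1=l_1^0$, the map
$$\FF(l^0)/\FF(l^0-e_1)\to\FF(l)/\FF(l-e_1)$$
is an isomorphism, and so $\delta(l)=1$. Any $l$ with $|l|\geq|l^0|+N$ can be brought to this position by adding multiples of $(1,1,-2)$ and of $Nr_1$. Thus $\delta(l)=1$ for all such $l$, and $\chi'(l+ae_1)=\chi'(l)+a$ for $a\geq0$.

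By purity, the direct sum of the $\FF(l)_{C'}$ over all components embeds in $\FF(l)$, with a cokernel of finite length. The sum of their Euler characteristics is therefore at most $|l|$. Letting $a$ tend to infinity, we see that there is only one component $C$.

Let $\rho$ be its multiplicity. By Theorem~\ref{thm:curve}(2), $L\equiv\rho\,j^*\Theta$. Hence $P[\rho]\subset K(L)$, and $\sigma$ is the identity on $P[\rho]$. By Minkowski's lemma, an integral matrix of odd order which is congruent to the identity modulo some $\rho\geq2$ is the identity. So $\rho=1$. Being pure, $\FF(l)$ is then a torsion-free $\OO_C$-module of rank one.

If $\PP_z|_C$ is trivial, then $\FF_n\otimes\PP_z\simeq\FF_n$ for all $n$. So $t_z$ preserves every $D_n$, and $z=0$ by (ii).
\end{proof}

The map $j$ has finite kernel, so $\wt Y$ has genus at least $2$. Identify $J\wt Y$ with its dual, and let $\hat\jmath\colon J\wt Y\to\w P$ be the dual of $j$. Then $\varphi_L=\hat\jmath\,j$. Up to sign, $\hat\jmath$ is the homomorphism induced by $\wt Y\to\w P$. Since $\sigma$ is the identity on $K(L)$, there is a homomorphism $h\colon\w P\to P$ with
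$$1-\sigma=h\,\varphi_L .$$

\begin{lem}\label{lem:torelli}
The curve $\wt Y$ has an automorphism of order $N$, again denoted by $\sigma$, which acts on $J\wt Y$ as $1-jh\hat\jmath$. The map $j$ is equivariant, and $j(P)=(1-\sigma)J\wt Y$.
\end{lem}

\begin{proof}
The endomorphism $\wt\sigma=1-jh\hat\jmath$ satisfies $\wt\sigma j=j\sigma$. It is the identity on $(\ker\hat\jmath)^0$, which is the orthogonal complement of $j(P)$. Since $L\equiv j^*\Theta$, it is an automorphism of order $N$ of $(J\wt Y,\Theta)$, and the image of $1-\wt\sigma$ is $j(P)$.

By Torelli's theorem \cite[Theorem~12.1]{Mi}, one of $\pm\wt\sigma$ is induced by an automorphism of $\wt Y$. As $N$ is odd, $\wt\sigma=(\pm\wt\sigma)^{N+1}$ is induced by an automorphism too. That automorphism has order $N$, because $\operatorname{Aut}\wt Y$ acts faithfully on $J\wt Y$.
\end{proof}

At a fixed point $q\in\wt Y$, the automorphism $\sigma$ is a rotation of angle $2\pi a_q/N$, where $a_q$ is a unit modulo $N$.

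\begin{lem}\label{lem:nodes}
Let $q\neq q'$ be points of $\wt Y$ with the same image in $C$. Then both are fixed by $\sigma$, and $a_q+a_{q'}\equiv0\pmod N$.
\end{lem}

\begin{proof}
Since $\hat\jmath(q-q')=0$, we have $(1-\sigma)(q-q')=0$. That is, $q+\sigma q'$ and $\sigma q+q'$ are linearly equivalent. If these divisors are equal, both points are fixed. Otherwise $\wt Y$ is hyperelliptic, and its involution $\iota$ satisfies $\sigma q'=\iota q$ and $\sigma q=\iota q'$. Then $\sigma^2q=\iota\sigma q'=q$. So $\sigma q=q$, because $N$ is odd, and likewise $\sigma q'=q'$.

Let $\gamma$ be a path from $q$ to $q'$. Integration along $\gamma$ defines a vector $\bar\gamma$ in the universal covering $H_1(\wt Y,\mathbb R)$ of $J\wt Y$. Let $c$ be the class of the cycle $\gamma-\sigma\gamma$, and denote the intersection form by a dot.

The vector $\hat\jmath(\bar\gamma)$ lies in the lattice of $\w P$. This means that $\bar\gamma$ pairs integrally with $jH_1(P,\Z)$. It also shows that
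$$c=(1-\sigma)\bar\gamma=j\big(h\hat\jmath(\bar\gamma)\big)$$
lies in $jH_1(P,\Z)$. Hence $\bar\gamma\cdot c\in\Z$. Since $c$ is orthogonal to the invariant vectors,
$$\Big(\sum_{k=0}^{N-1}(\gamma-\sigma^k\gamma)\Big)\cdot c=N\,\bar\gamma\cdot c\equiv0\pmod N .$$
Put $T=\sum_k\sigma^k\gamma$. The congruence says that $T$ has intersection number $0$ modulo $N$ with any representative of $c$ which avoids $q$ and $q'$.

We compute this number. Take $\gamma$ radial in small invariant discs around $q$ and $q'$. Inside these discs $T$ consists of $N$ equally spaced rays, leaving $q$ and entering $q'$. Choose a homotopic path $\gamma'$ in general position, radial in the same discs. Represent $c$ by the parts of $\gamma'$ and $-\sigma\gamma'$ outside the discs, joined by arcs of the two boundary circles.

The contributions of $\gamma'$ and $-\sigma\gamma'$ cancel, because $T$ is invariant. The arc at $q$ turns by $-2\pi a_q/N$ and crosses $a_q$ outgoing rays. The arc at $q'$ turns by $2\pi a_{q'}/N$ and crosses $a_{q'}$ incoming rays. All these crossings have the same sign, so the intersection number is $\pm(a_q+a_{q'})$.
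\end{proof}

\begin{thm}\label{thm:main}
Let $N\geq3$ be odd, and let $(P,L,\sigma)$ be of Prym type. The following conditions are equivalent:
\begin{enumerate}
\item $(P,L,\sigma)$ is isomorphic to $\prym(Y,\sigma)$, with its polarization and its automorphism, for an admissible pair $(Y,\sigma)$;
\item $(P,L)$ carries a non-degenerate solution in the sense of Definition~\ref{def:solution}.
\end{enumerate}
When they hold, there is a solution with $v=\sigma u$. If $\sigma$ fixes a smooth point of $Y$, there is such a solution with all the $D_k$ equal.
\end{thm}

\begin{proof}
$1\implies2$. This implication and the last assertions are Proposition~\ref{prop:direct}.

$2\implies1$. Consider the curve $C$ of Lemma~\ref{lem:integral} and the automorphism of Lemma~\ref{lem:torelli}. No fibre of $\wt Y\to C$ contains three points $q,q',q''$. Indeed, Lemma~\ref{lem:nodes} applied to the three pairs would give $2a_q\equiv0\pmod N$.

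Let $Y$ be the nodal curve obtained from $\wt Y$ by gluing the fibres which have two points. By Lemma~\ref{lem:nodes}, $(Y,\sigma)$ is an admissible pair. The map $\wt Y\to C$ factors through $Y$, which is the seminormalization of $C$. So the kernel of $\pic^0(C)\to\pic^0(Y)$ is unipotent \cite[\S9.2]{BLR}, and hence has no torsion.

Let $j'\colon P\to\pic^0(Y)$ be the induced homomorphism. Its kernel is contained in the finite group $\ker j$. By Lemma~\ref{lem:integral}, it also embeds in the torsion-free group just mentioned. So $j'$ is injective.

The difference $j'\sigma-\sigma j'$ maps $P$ into a torus, so it is zero. Therefore
$$j'(P)=j'((1-\sigma)P)\subset(1-\sigma)\pic^0(Y)=\prym(Y,\sigma).$$
By Lemma~\ref{lem:torelli} both sides have the same dimension. Thus $j'$ is an equivariant isomorphism of $P$ onto $\prym(Y,\sigma)$. It respects the polarizations because $L\equiv j^*\Theta$.
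\end{proof}

\begin{rem}
If $P$ is simple, condition (i) says only that $u$ is not a torsion point. It cannot be omitted altogether. Take all the $D_k$ equal to an irreducible divisor preserved by no non-zero translation, and let $u,v,w$ be distinct points of order two. Then (ii) and (iii) hold trivially, whatever $P$ is.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} makes no assertion for even $N$. The results of \S\S2--3 do not involve $\sigma$. In Lemma~\ref{lem:torelli}, however, the sign in Torelli's theorem can no longer be removed when $N$ is even.
\end{rem}

\end{document}
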